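\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\begin{document}
\begin{center}{\Large\bf Classification of the integrable potential deformations of higher-order constrained flows and of the KdV and mKdV hierarchies with self-consistent sources}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 12pt {\small\noindent\bf Abstract}
{Yao and Zeng showed that the higher-order constrained flows of the KdV hierarchy remain integrable when Rosochatius terms are added to the sources. We prove the converse for every order $n\ge3$ and any number of sources. The sources may be subject to an arbitrary real analytic potential, not assumed small, and the first integrals may have any degree in the momenta. Integrability forces the potential to be, up to a constant, a quadratic form plus functions of degree $-2$ on the eigenspaces of that form. When the eigenvalues are distinct, these are exactly the Rosochatius deformations. The statement fails for $n=2$. Classifications for the KdV and mKdV hierarchies with self-consistent sources follow.}

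\section{Introduction}

The Neumann system stays integrable under the addition of an inverse-square potential $\sum\mu_j/q_j^2$ \cite{Ros}. This deformation, named after Rosochatius, was carried over to the Garnier system by Wojciechowski \cite{Woj} and to several constrained soliton flows by Zhou \cite{Zhou}. Yao and Zeng \cite{YZ} extended it to the higher-order constrained flows of the KdV, AKNS and mKdV hierarchies, and then to these hierarchies with self-consistent sources. Their equations include KdV6 and also arise as generalized Kupershmidt deformations \cite{YZ2}. Further deformations are known when eigenvalues coincide. Ballesteros and Blasco \cite{BB} obtained multidimensional H\'enon--Heiles systems from an $sl(2)$ symmetry, and Fordy and Huang \cite{FH} inserted an arbitrary function into the Lax matrices of the Garnier and H\'enon--Heiles flows.

These works construct examples and leave open which other potentials preserve integrability. The necessary conditions that we know for related systems either bound the degree of the integrals \cite{NY} or concern potentials with finitely many parameters \cite{MP,Chr}. The purpose of this paper is to treat an arbitrary potential and integrals of arbitrary degree.

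We first recall the flows. A prime denotes $\partial=d/dx$. Give $u^{(k)}$ the weight $k+2$, and define the differential polynomials $R_k$ of weight $2k$ by
\begin{equation}
R_0=1,\qquad 4R_{k+1}'=-(\partial^3+4u\partial+2u')R_k .
\end{equation}
Thus $R_1=-u/2$ and $R_2=(u''+3u^2)/8$; in \cite{YZ}, $R_k$ is called $b_{k+1}$. Let $\kappa\ne0$ and $c_0$ be real, and let $V$ be real analytic on a ball $\Omega\subset\mathbb R^N$. The deformed constrained flow of order $n$ is
\begin{equation}\label{flow}
R_n=\kappa|\phi|^2+c_0,\qquad \phi'=\psi,\qquad \psi'=-u\phi-\nabla V(\phi),
\end{equation}
where $|\phi|^2=\sum\phi_j^2$. The Rosochatius deformation of \cite{YZ} has $\kappa=-4^{-n}$, $c_0=0$ and
\begin{equation}\label{ros}
V=\frac12\sum_{j=1}^N\Big(\lambda_j\phi_j^2+\frac{\mu_j}{\phi_j^2}\Big).
\end{equation}

Put $m=n-1$ and write $R_n=\delta\mathcal H_n/\delta u$, where $\mathcal H_n(u,\dots,u^{(m)})$ has weight $2n+2$. Then (\ref{flow}) has the Lagrangian
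\begin{equation}\label{lag}
\mathcal L=\frac{\mathcal H_n-c_0u}{2\kappa}+\frac12|\phi'|^2-\frac12u|\phi|^2-V(\phi).
\end{equation}
The Jacobi--Ostrogradsky coordinates make it a Hamiltonian system with $m+N$ degrees of freedom. We call it \emph{integrable} if it has $m+N$ functionally independent integrals in involution which are polynomials in $u,\dots,u^{(2m-1)},\psi$, with coefficients analytic in $\phi$ on some open subset of $\Omega$.

\begin{theorem}
Let $n\ge3$ and $N\ge1$.

(i) If (\ref{flow}) is integrable, then
\begin{equation}\label{form}
V={\rm const}+\sum_l\Big(\frac12\lambda_l|\phi^{(l)}|^2+W_l(\phi^{(l)})\Big).
\end{equation}
Here the $\phi^{(l)}$ are the components of $\phi$ in an orthogonal decomposition $\mathbb R^N=\bigoplus_l\mathbb E_l$, the $\lambda_l$ are distinct, and each $W_l$ is homogeneous of degree $-2$.

(ii) Conversely, let $V$ have the form (\ref{form}). Suppose that for each $l$ the motion on the unit sphere of $\mathbb E_l$ in the potential $W_l$ is integrable, with integrals polynomial in the momenta. This is automatic when $\dim\mathbb E_l\le2$. Then (\ref{flow}) is integrable.
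\end{theorem}

If the quadratic part of (\ref{form}) has simple spectrum, then (\ref{form}) is (\ref{ros}) up to an orthogonal transformation and a constant. If each source is deformed separately, no condition on the spectrum is needed.

\begin{corollary}
Let $n\ge3$ and let $f_1,\dots,f_N$ be real analytic functions of one variable. The system
$$R_n=\kappa|\phi|^2+c_0,\qquad \phi_j''+u\phi_j=f_j(\phi_j),\quad j=1,\dots,N,$$
is integrable if and only if $f_j=-\lambda_j\phi_j+\mu_j/\phi_j^3$ for some constants $\lambda_j,\mu_j$.
\end{corollary}

Part (i) is the new result. Part (ii) combines the construction of \cite{YZ} with the $sl(2)$ mechanism underlying \cite{BB,FH}; see also \cite{Ton} for the integrability of stationary and constrained KdV flows. We prove (ii) for completeness, since \cite{YZ} gives details only for $n=2$.

The idea of the proof is as follows. For large $u$, the system (\ref{flow}) is a perturbation of the linear equation $\phi''+u\phi=0$ with a finite-gap coefficient, which has an Ermakov--Lewis invariant \cite{Lew}. A non-resonance argument in the manner of Poincar\'e, together with Ziglin's lemma \cite{Zig}, shows that integrability makes this invariant persist to second order. We then determine the potentials for which it does.

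The paper is organized as follows. Sec.~2 studies the leading part of the flow, and Sec.~3 proves Theorem 1(i). Sec.~4 proves the converse and treats the KdV hierarchy with self-consistent sources. Sec.~5 treats the mKdV hierarchy, and Sec.~6 is a conclusion.

\section{The leading part of the deformed constrained flows}

From now on $m\ge2$ and all variables are complex. Fix a point $\phi^0\ne0$ near which the integrals are defined. Let $\cO$ be the ring of holomorphic germs at $\phi^0$, and put $\mathcal A=\cO[\psi,u,\dots,u^{(2m-1)}]$. Give $\cO$ the weight $0$ and $\psi$ the weight $1$.

The Poisson bracket is the sum of the canonical bracket in $(\phi,\psi)$, which lowers the weight by $1$, and the Ostrogradsky bracket, which lowers it by $2n+1$. The symbol $\{\,,\}$ will denote the first of these. The vector field of (\ref{flow}) is $X_0+X_1+X_2$, where
$$X_0=D+\psi\cdot\partial_\phi-u\,\phi\cdot\partial_\psi,\qquad X_1=\{\cdot,V\}=-\nabla V\cdot\partial_\psi .$$
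Here $D$ is the vector field of the equation $R_n=0$, and $X_2$ is a constant multiple of $(\kappa|\phi|^2+c_0)\,\partial/\partial u^{(2m-1)}$. The three fields change the weight by $1$, $-1$ and $1-2n\le-5$. Let $F$ be an integral of top weight $d$, and let $F_0,F_1,F_2$ be its components of weights $d,d-2,d-4$. Then
\begin{equation}\label{chain}
X_0F_0=0,\qquad X_0F_1+X_1F_0=0,\qquad X_0F_2+X_1F_1=0 .
\end{equation}

\begin{lemma}\label{poly}
If $F\in\mathcal A$ is annihilated by a power of $\psi\cdot\partial_\phi$, or if $X_0F$ is a polynomial, then $F$ is a polynomial in all variables.
\end{lemma}

\begin{proof}
In the first case use the variables $\phi$ and $\tilde\phi=\phi+\psi$. Then $F$ is polynomial in $\tilde\phi$. The Taylor expansion of $F(\tilde\phi-\psi,\psi)$ in its first argument terminates, so $F$ is also polynomial in $\phi$. Both degrees are bounded, hence $F$ is a polynomial.

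In the second case, $\psi\cdot\partial_\phi$ maps the part of $F$ of top degree in $\psi$ to a polynomial. By the first case this part is a polynomial. Subtract it and repeat.
\end{proof}

We now describe the flow $D$. Set
\begin{equation}\label{Bhat}
\hat B(\lambda)=\sum_{k=0}^mR_k\lambda^{m-k},\qquad \mathcal D_\lambda=\partial^3+4(u+\lambda)\partial+2u',\qquad\text{so that}\quad \mathcal D_\lambda\hat B=-4R_n' .
\end{equation}
The polynomial $P(\lambda)=\frac12\hat B\hat B''-\frac14\hat B'^2+(u+\lambda)\hat B^2$ satisfies $P'=-2\hat BR_n'$. By homogeneity, on $R_n=0$ it has the form
$$P(\lambda)=\lambda^{2m+1}+h_1\lambda^{m-1}+\dots+h_m,\qquad Dh_k=0 .$$
The non-constant coefficients of $\hat B$ and $\hat B'$ are polynomial coordinates on the space $\C^{2m}$ of jets of $u$. We use two published results.

\emph{The Jacobi--Mumford description} \cite[Ch.~IIIa]{Mum}. Suppose that $P$ has simple roots. Let $J$ be the Jacobian of the curve $\nu^2=-P(\lambda)$, and let $\Theta$ be its theta divisor. Let $\gamma_i$ be the roots of $\hat B$ and $\nu_i=\hat B'(\gamma_i)/2$. The divisor $\sum(\gamma_i,\nu_i)-m\infty$ identifies the level set of $h=(h_1,\dots,h_m)$ with $J\setminus\Theta$. The field $D$ becomes a nonzero translation-invariant field, and
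\begin{equation}\label{dub}
u=2\sum_i\gamma_i,\qquad \gamma_i'=-2\nu_i\Big/\prod_{k\ne i}(\gamma_i-\gamma_k).
\end{equation}

\emph{Zarhin's theorem} \cite{Zar}. Let $f$ be a polynomial of degree $d\ge5$ over a field of characteristic zero, with Galois group $S_d$. Then the Jacobian of $\nu^2=f(\lambda)$ has endomorphism ring $\mathbb Z$ over the algebraic closure, and so is simple. The polynomial $\lambda^d-\lambda-1$ over $\mathbb Q$ is an example given there.

Call $h$ \emph{generic} if $h_1,\dots,h_m$ are algebraically independent over $\mathbb Q$. Such $h$ are Zariski dense. Put $B=\hat B(0)$, $y^2=-h_m$ and $e=[(0,y)-\infty]\in J$. Then
$${\rm div}\,B=\Theta_++\Theta_--2\Theta,\qquad \Theta_\pm=\Theta\pm e,\qquad B'=\pm2y\ \text{ on }\Theta_\pm .$$

\begin{lemma}\label{gen}
For generic $h$, every orbit of $D$ is Zariski dense in $J$, and no nonzero multiple of $\Theta_+-\Theta$ is principal.
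\end{lemma}

\begin{proof}
Since $m\ge2$, $P$ specializes to $\lambda^{2m+1}-\lambda-1$. Its Galois group over $\mathbb Q(h)$ is therefore $S_{2m+1}$. So $J$ is simple, which gives the density.

As $\Theta$ is a principal polarization, the second claim says that $e$ has infinite order. If not, $e$ would be a torsion section over the connected space of all $(h_1,\dots,h_{m-1},y)$ for which $P$ has simple roots, and its order would be constant there. For $P=\lambda^{2m+1}+\lambda$ the order is $2$. For $P=\lambda^{2m+1}-y^2$ the divisor of $\nu-y$ shows that the order divides $2m+1$. This is a contradiction.
\end{proof}

Fix a generic $h$. By the lemma, $D$ is generically transversal to every divisor. So it raises the order of every pole by one, and its kernel in the function field $\C(J)$ is $\C$. Along an orbit crossing a divisor, $Dg$ has residue zero, and the residue of $Dg/g$ is the order of $g$.

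Put $\rho=B^{1/2}$ and make the canonical change
$$q=\phi/\rho,\qquad p=\rho\psi-\rho'\phi .$$
Since $\rho^3(\rho''+u\rho)=P(0)=-y^2$, in the new variables
\begin{equation}\label{split}
BX_0=T+Y,\qquad T=BD,\qquad Y=p\cdot\partial_q+y^2q\cdot\partial_p=\{\cdot,K\},
\end{equation}
where $T$ acts only on $J$. The function
$$K=\tfrac12(|p|^2-y^2|q|^2)=\tfrac12\Big(B|\psi|^2-B'\phi\cdot\psi+(\tfrac12B''+uB)|\phi|^2\Big)$$
is the Ermakov--Lewis invariant.

Choose a point of $J\setminus\Theta$ where $B=1$, and take $\log B=0$ there. Let $\cK$ be the ring of germs at this point generated by $\C(J)$, $\log B$ and all $B^s$, $s\in\C$. Monodromy around $\Theta_+$ shows that the $B^s\log^jB$, with $s$ taken modulo $\mathbb Z$, form a basis of $\cK$ over $\C(J)$. Let $M$ be the field of fractions of $\cO[p]$, where the elements of $\cO$ are now functions of $q$. Tensor products are algebraic and over $\C$ unless indicated.

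For a linear operator $A$, call an element \emph{$A$-finite} if a nonzero polynomial in $A$ annihilates it. Since $y\ne0$, polynomials in $(q,p)$ are $Y$-finite, and $Y$ is diagonalizable on them. Conversely,
\begin{equation}\label{Yfin}
\text{every $Y$-finite element of $\cO[p]$ is a polynomial.}
\end{equation}
Indeed, a power of $p\cdot\partial_q$ annihilates its part of top degree in $p$, and Lemma \ref{poly} applies inductively.

\begin{lemma}\label{const}
The only $T$-finite elements of $\cK$ are the constants.
\end{lemma}

\begin{proof}
Otherwise there is a non-constant $g\in\cK$ with $Tg=zg$ for some $z\in\C$, or with $Tg=1$.

In the first case take a nonzero component of $g$ in $B^s\C(J)[\log B]$. Let $B^sf$ be the coefficient of its highest power of $\log B$. Then $Df/f=(z-sB')/B$. Hence $f$ has the orders $k_\pm=\pm z/(2y)-s$ along $\Theta_\pm$, and no other zeros or poles outside $\Theta$. The three divisors are numerically equivalent, so
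$${\rm div}(fB^{-k_-})=(k_+-k_-)(\Theta_+-\Theta).$$
Lemma \ref{gen} gives $z=0$ and $s\in\mathbb Z$.

In both cases we may now assume that $Tg=\epsilon\in\{0,1\}$ and $g=\sum_{j\le d}g_j\log^jB$, with $g_j\in\C(J)$ and $g_d\ne0$. If $d\ge1$, then $g_d$ is constant and
$$Dg_{d-1}+d\,g_dB'/B=\delta_{d1}\,\epsilon/B .$$
The residues along $\Theta_\pm$ give $d\,g_d=\pm\delta_{d1}\epsilon/(2y)$ for both signs, which is impossible. So $d=0$. The residues now give $\epsilon=0$, and $g$ is constant.
\end{proof}

\begin{lemma}\label{tens}
(a) Let $A_1,A_2$ be operators on vector spaces $M_1,M_2$. Suppose that $(A_1+A_2)G-k\otimes w$, for some $G\in M_1\otimes M_2$, is a sum of products each having at least one finite factor. If $k$ is not $A_1$-finite, then $w$ is $A_2$-finite.

(b) The kernel of $T+Y$ on $\cK\otimes M$ is $1\otimes\ker Y$.
\end{lemma}

\begin{proof}
(a) Let $t$ act as $A_1$ on $M_1$ and as $-A_2$ on $M_2$, and put $\bar M_i=M_i\otimes_{\C[t]}\C(t)$. An element vanishes in $\bar M_i$ exactly when it is finite. By hypothesis $k\otimes w=0$ in $\bar M_1\otimes_{\C(t)}\bar M_2$, so one of the factors vanishes.

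(b) Write an element of the kernel as $\sum k_i\otimes w_i$ with the $w_i$ linearly independent. The span of the $k_i$ is $T$-invariant, so the $k_i$ are constants by Lemma \ref{const}.
\end{proof}

By Lemmas \ref{poly} and \ref{tens}(b), the leading part $F_0$ of any integral is a polynomial, and on a generic level it is a $Y$-invariant polynomial in $(q,p)$ alone.

\begin{lemma}\label{persist}
Suppose that (\ref{flow}) is integrable. Then there are integrals $F^1,\dots,F^N\in\mathcal A$, a generic $h$, and $Y$-invariant rational functions $c_i,c_{ij}$ of $(q,p)$, such that
$$K_1=\sum_ic_iF^i_1,\qquad K_2=\sum_ic_iF^i_2+\frac12\sum_{i,j}c_{ij}F_1^iF_1^j$$
satisfy, on the level $h$,
\begin{equation}\label{K12}
X_0K_1=YV,\qquad X_0K_2=-\{K_1,V\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F^1,\dots,F^{m+N}$ be the given integrals. We first make their leading parts independent by Ziglin's argument \cite{Zig}. Write $\deg$ for the top weight, also of differential forms. The integer
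$$\sum_i\deg F^i-\deg(dF^1\wedge\dots\wedge dF^{m+N})$$
is nonnegative. If the polynomials $F_0^i$ are dependent, choose a weighted homogeneous relation $Q(F_0)=0$ of least degree. Then $\partial_jQ(F_0)\ne0$ for some $j$. Replacing $F^j$ by $Q(F)$ preserves independence and involution and lowers the integer. So the process stops.

Choose a generic level containing a point where the $dF_0^i$ are independent. The level has codimension $m$, so $N$ of the restricted functions, say $F_0^1,\dots,F_0^N$, are independent polynomials in $(q,p)$. The top weight of the involution relations gives $\{F_0^i,F_0^j\}=0$, and we know that $\{F_0^i,K\}=0$. At most $N$ independent functions of $(q,p)$ can commute, so locally $K=\Psi(F_0^1,\dots,F_0^N)$.

Let $c_i$ and $c_{ij}$ be the first and second derivatives of $\Psi$. They are $Y$-invariant. They are rational, being the unique solutions of $dK=\sum c_i\,dF_0^i$ and $dc_i=\sum c_{ij}\,dF_0^j$. By (\ref{chain}), $X_0+\varepsilon X_1$ annihilates
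$$\Psi(F_0+\varepsilon F_1+\varepsilon^2F_2)=K+\varepsilon K_1+\varepsilon^2K_2+\cdots$$
modulo $\varepsilon^3$. This is (\ref{K12}).
\end{proof}

\section{The classification of the deformed constrained flows}

We prove Theorem 1(i) in five steps, using (\ref{K12}). Let $E=\phi\cdot\partial_\phi$.

\subsection*{Step 1. The potential is $E$-finite}

The functions $r_\pm=(B'/2\pm y)/B$ satisfy $Dr_\pm+r_\pm^2+u=0$. Introduce $\xi,\eta\in\C^N$ by $\phi=\xi+\eta$ and $\psi=r_+\xi+r_-\eta$, and let $E_\xi,E_\eta$ be their Euler operators. Then
$$X_0=D+r_+E_\xi+r_-E_\eta,\qquad Y=y(E_\xi-E_\eta).$$
Also $q=(\xi+\eta)/\rho$ and $p=y(\xi-\eta)/\rho$. Being $Y$-invariant, each $c_i$ is therefore a rational function of $(\xi,\eta/B)$.

Replace $\eta$ by $\varepsilon\eta$ and expand the first equation of (\ref{K12}) in a Laurent series in $\varepsilon$. The coefficient $L$ of $\varepsilon^0$ in $K_1$ is a finite sum of products of an element of $\C(J)$ and a meromorphic function of $(\xi,\eta)$. It satisfies $E_\eta L=0$, so
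$$(r_+^{-1}D+E_\xi)L=y\,r_+^{-1}\otimes(EV)(\xi).$$
The function $r_+$ is not constant, so it vanishes along some divisor. The functions $(r_+^{-1}D)^jr_+^{-1}$ have poles of strictly increasing order there. Thus $r_+^{-1}$ is not finite for $r_+^{-1}D$. By Lemma \ref{tens}(a), $EV$ is $E$-finite, and hence so is $V$.

The operator $\mathcal E=\phi\cdot\partial_\phi+\psi\cdot\partial_\psi=q\cdot\partial_q+p\cdot\partial_p$ commutes with $X_0$. Since $X_1F_0^i$ is $\mathcal E$-finite, some nonzero polynomial in $\mathcal E$ maps $F_1^i$ into $\ker X_0$, which consists of polynomials. So $F_1^i$ is $\mathcal E$-finite, and the same argument then applies to $F_2^i$. If a power of $E-\sigma$ annihilates $w\in\cO$, then
\begin{equation}\label{scale}
w(\rho q)=B^{\sigma/2}\sum_{j\ge0}\frac{(\frac12\log B)^j}{j!}\otimes\big((E-\sigma)^jw\big)(q),
\end{equation}
and the sum is finite. It follows that $K_1,K_2\in\cK\otimes M$.

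\subsection*{Step 2. The potential is a polynomial plus a function of degree $-2$}

Apply polynomials in $\mathcal E$ to the first equation of (\ref{K12}). For every $w\in\C[E]V$ we obtain $G\in\cK\otimes M$ with
\begin{equation}\label{adm}
(T+Y)G=Y\big(B\,w(\rho q)\big).
\end{equation}
The space $\C[E]V$ is finite-dimensional. Let $w$ lie in its generalized eigenspace with eigenvalue $\sigma$.

Suppose that $\sigma\ne-2$. By induction on the order of nilpotency, we may assume that $(E-\sigma)w$ is a polynomial. Then the terms of (\ref{scale}) with $j\ge1$ have a $Y$-finite factor. By Lemma \ref{const}, $B^{1+\sigma/2}$ is not $T$-finite. Lemma \ref{tens}(a) shows that $Yw$ is $Y$-finite, so $w$ is a polynomial by (\ref{Yfin}).

Suppose that $\sigma=-2$ and $(E+2)^2w=0$. Then
$$B\,w(\rho q)=1\otimes w+\tfrac12\log B\otimes(E+2)w .$$
The function $1$ is $T$-finite and $\log B$ is not. Hence $(E+2)w$ is a polynomial, and it vanishes because it has degree $-2$. So $E$ has no nontrivial Jordan block at $-2$.

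We conclude that
$$V=\sum_kV_k+W ,$$
where the sum is finite, $V_k$ is a real homogeneous polynomial of degree $k$, and $EW=-2W$. We drop the constant $V_0$.

\subsection*{Step 3. Only the degrees $2$ and, for $n=3$, $5$ can occur}

Follow an orbit of $D$ which passes at $x=0$ through a general point of $\Theta$. At that point $\gamma_1=\infty$, while $\gamma_2,\dots,\gamma_m$ take general finite values. Let $e_1,e_2$ be the first two elementary symmetric functions of these values. They are independent parameters if $m\ge3$, and $e_2=0$ if $m=2$.

Put $\gamma_1=-\zeta^{-2}$. By (\ref{dub}), $\gamma_i=\gamma_i(0)+O(x^3)$ for $i\ge2$, and for a suitable sign of $\zeta$,
$$\zeta'=1-e_1\zeta^2+(e_1^2-e_2)\zeta^4+O(x^5).$$
Hence $\zeta=x-\frac13e_1x^3+(\frac13e_1^2-\frac15e_2)x^5+O(x^6)$, and
$$u=-\frac2{x^2}+\alpha+\beta x^2+O(x^3),\qquad \alpha=\frac23e_1,\qquad \beta=\frac32\alpha^2-\frac45e_2 .$$
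Also $B=B_0x^{-2}+\cdots$ with $B_0\ne0$. The equation $\chi''+u\chi=0$ has two meromorphic solutions, with Wronskian $3$, given by
\begin{equation}\label{chi}
\begin{split}
\log(x\chi_1)&=\frac\alpha2x^2-\frac{\alpha^2+\beta}4x^4+O(x^5),\\
\log(x^{-2}\chi_2)&=-\frac\alpha{10}x^2-\Big(\frac{\alpha^2}{700}+\frac\beta{28}\Big)x^4+O(x^5).
\end{split}
\end{equation}

Write $\phi=a\chi_1+b\chi_2$ and $\psi=a\chi_1'+b\chi_2'$ with $a,b\in\C^N$. Then $X_0=\partial_x$ at fixed $(a,b)$, and $\{a_i,b_j\}=\delta_{ij}/3$. The field $Y$ is linear in $(a,b)$ and independent of $x$. From $Y\phi=B\psi-\frac12B'\phi$ we get
\begin{equation}\label{Yab}
Y=3B_0\,b\cdot\partial_a+(\text{terms that do not raise the degree in }b).
\end{equation}

Since $q'=p/B$ and $p'=y^2q/B$, the linear map $(a,b)\mapsto(q,p)$ is holomorphic and invertible at $x=0$. We continue the elements of $\cK$ to the orbit, and restrict $(a,b)$ to an open set on which the finitely many elements of $M$ in use are holomorphic. Residues are taken at $x=0$ with $(a,b)$ fixed.

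\begin{lemma}\label{res}
Let $G\in\cK\otimes M$ and $X_0G\in\C(J)[\rho]\otimes M$. Then $Y\Res X_0G=0$. If $\Res X_0G=0$, then $G\in\C(J)[\rho]\otimes M$.
\end{lemma}

\begin{proof}
Continuation around $x=0$ acts on $\cK$ by the automorphism $\tau$ which fixes $\C(J)$, multiplies $B^s$ by $e^{-4\pi is}$ and subtracts $4\pi i$ from $\log B$. It commutes with $T$, and its fixed ring is $\C(J)[\rho]$. By Lemma \ref{tens}(b), $\tau G-G\in1\otimes\ker Y$. On the orbit, $\tau G-G=2\pi i\Res X_0G$. Both claims follow.
\end{proof}

Suppose that $V_k\ne0$. We have
\begin{equation}\label{vj}
V_k(\phi)=\sum_{j=0}^k\chi_1^{k-j}\chi_2^j\,v_j,\qquad v_j=\frac1{j!}(b\cdot\partial_a)^jV_k(a)\ne0 .
\end{equation}
By (\ref{adm}) and Lemma \ref{res}, $Y^2\Res V_k=0$. Since $Y$ is diagonalizable on polynomials, $Y\Res V_k=0$.

If some $\Res\chi_1^{k-j}\chi_2^j$ were nonzero, take the largest such $j$; it is less than $k$. Then (\ref{Yab}) would give $0=(b\cdot\partial_a)v_j=(j+1)v_{j+1}$, which is false. So all these residues vanish. But (\ref{chi}) gives
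$$
\Res\chi_1^{k-j}\chi_2^j=
\begin{cases}
1,& k=3j+1,\\[2pt]
\frac3{10}(k+2)\alpha,& k=3j+3,\\[2pt]
(k+2)\big(\frac{27}{200}j\alpha^2+\frac17e_2\big),& k=3j+5 .
\end{cases}
$$
These cases cover every $k\ge1$ other than $2$. At a general point of $\Theta$ the value is nonzero, unless $k=5$ and $m=2$. Therefore $V=V_2+V_5+W$, and $V_5=0$ if $n\ge4$.

\subsection*{Step 4. The quintic term vanishes}

Let $n=3$. By Step 3, $\Res V_5=0$. Also $\Res V_2=0$ by (\ref{chi}), and $W(\phi)=W(q)/B$ is holomorphic at $x=0$. So $V$ has a meromorphic primitive $\hat V$ in $x$, which we take without constant term. By Lemma \ref{res}, $K_1\in\C(J)[\rho]\otimes M$, and $K_1-Y\hat V$ is independent of $x$. Apply the lemma to $K_2$:
$$0=Y\Res\{K_1,V\}=Y\Res\{Y\hat V,V\}=\tfrac12Y^2\Res\{\hat V,V\}.$$
The last equality holds because integration by parts gives $\Res\{\hat V,YV\}=\Res\{Y\hat V,V\}$. The component of $\Res\{\hat V,V\}$ of degree $8$ in $(a,b)$ is the polynomial $\mathcal M=\Res\{\hat V_5,V_5\}$. Hence $Y\mathcal M=0$.

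Put $g_j=\chi_1^{5-j}\chi_2^j$. In the notation (\ref{vj}),
$$\mathcal M=\sum_{i,j}\Res(\hat g_ig_j)\,\{v_i,v_j\}.$$
Since $\hat g_ig_j=O(x^{3(i+j)-9})$, only the terms with $i+j\le2$ contribute. Those with $i+j\le1$ are independent of $b$, and $\{v_1,v_1\}=0$. From
$$\hat g_0=-\tfrac14x^{-4}-\tfrac54\alpha x^{-2}+O(1),\qquad g_2=x+\tfrac{13}{10}\alpha x^3+O(x^5)$$
we find $\Res\hat g_0g_2=-\Res\hat g_2g_0=-\frac{63}{40}\alpha$. Moreover $\{v_0,v_2\}=\frac16\,b\cdot\partial_a|\nabla V_5(a)|^2$. Thus
$$\mathcal M=-\tfrac{21}{40}\,\alpha\; b\cdot\partial_a|\nabla V_5(a)|^2+(\text{a function of }a).$$
By (\ref{Yab}), $(b\cdot\partial_a)^2|\nabla V_5|^2=0$. As $|\nabla V_5|^2$ is homogeneous of degree $8$, it vanishes. Since $V_5$ is real, $V_5=0$.

\subsection*{Step 5. The function $W$ splits along the eigenspaces of $V_2$}

Write $V_2=\frac12\,Sq\cdot q$ with $S$ real and symmetric, and regard $V_2$ and $W$ as functions of $q$. Then $B\,V(\rho q)=B^2V_2+W$. With $G=K_1-W$, the equations (\ref{K12}) become
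\begin{equation}\label{G}
(T+Y)G=B^2\otimes(Sq\cdot p),\qquad (T+Y)K_2=-\{G,W\}-B^2\{G,V_2\}.
\end{equation}
The operator $Y^2-4y^2$ annihilates $Sq\cdot p$, so Lemma \ref{tens}(b) gives $Y(Y^2-4y^2)G=0$. Since $Y$ is a derivation of the bracket, $\{G,V_2\}$ is a sum of products with $Y$-finite second factors.

Let $\varepsilon^2=0$, and let $Y_\varepsilon=Y+\varepsilon\{\cdot,W\}$ act on $M\oplus\varepsilon M$. On $\varepsilon M$ it coincides with $Y$. The two equations (\ref{G}) combine into
$$(T+Y_\varepsilon)(G+\varepsilon K_2)=B^2\otimes(Sq\cdot p)-\varepsilon B^2\{G,V_2\}.$$
By Lemmas \ref{const} and \ref{tens}(a), $Sq\cdot p$ is $Y_\varepsilon$-finite. Now
$$Y_\varepsilon(Sq\cdot p)=Sp\cdot p+y^2Sq\cdot q-\varepsilon\,Sq\cdot\nabla W,$$
and a second application gives
$$(Y_\varepsilon^2-4y^2)(Sq\cdot p)=-\varepsilon\omega,\qquad \omega=p\cdot\big(2S\nabla W+\nabla(Sq\cdot\nabla W)\big).$$
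So $\omega$ is $Y$-finite, and by (\ref{Yfin}) it is a polynomial. It has degree $-3$ in $q$, hence $\omega=0$.

Thus $S\nabla W$ is a gradient, which means that $S$ commutes with the Hessian of $W$. By analyticity, this relation and $EW=-2W$ hold on all of $\Omega$. Let the $\mathbb E_l$ be the eigenspaces of $S$. The mixed derivatives of $W$ between different eigenspaces vanish, so $W=\sum W_l(\phi^{(l)})$. The functions $(E+2)W_l$ are constants with sum zero, and we remove them by shifting the $W_l$. This proves Theorem 1(i).\qed

\medskip
\noindent{\bf Remark 1.} {\sl Theorem 1(i) is false for $n=2$. The potential $u^3+\frac12u\phi^2+\frac{\sqrt3\,i}{18}\phi^3$ of Ramani, Dorizzi and Grammaticos has an integral quartic in the momenta \cite{RDG}, \cite[(2.6)]{NY}. After $\phi\mapsto i\phi$ it gives the real system (\ref{flow}) with $n=2$, $\kappa=\frac1{16}$, $c_0=0$ and $V=-\frac{\sqrt3}{18}\phi^3$. The proof breaks down at Lemma \ref{gen}: for $m=1$ one has $P=\lambda^3+h_1$, and $e$ always has order $3$.}

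\section{The deformed KdV hierarchy with self-consistent sources}

We first prove Theorem 1(ii) for the potential (\ref{ros}) with distinct $\lambda_j$. Following \cite{YZ}, put
$$\mathbf B=\hat B(\lambda)+\kappa\sum_j\frac{\phi_j^2}{\lambda-\lambda_j},\qquad \mathbf P(\lambda)=\tfrac12\mathbf B\mathbf B''-\tfrac14\mathbf B'^2+(u+\lambda)\mathbf B^2 .$$
The source equations give $\mathcal D_\lambda\phi_j^2=4(\lambda-\lambda_j)(\phi_j^2)'$. With (\ref{Bhat}) this yields
\begin{equation}\label{DB}
\mathcal D_\lambda\mathbf B=-4(R_n-\kappa|\phi|^2)' .
\end{equation}
So $\mathbf P'=\frac12\mathbf B\,\mathcal D_\lambda\mathbf B=0$ along (\ref{flow}). In partial fractions,
$$\mathbf P=\lambda^{2m+1}-2c_0\lambda^m+\sum_{k=1}^mH_k\lambda^{m-k}+\sum_{j=1}^N\Big(\frac{P_j}{\lambda-\lambda_j}+\frac{\kappa^2\mu_j}{(\lambda-\lambda_j)^2}\Big).$$
The leading parts of $H_k$ and $P_j$ are $h_k$ and $\kappa(p_j^2-y^2q_j^2)$. Hence these $m+N$ integrals are independent.

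To prove involution, suppose first that all $\mu_j=0$ and that the $\lambda_j$ are linearly independent over $\mathbb Q$. The $H_k$ and $P_j$ contain only even weights. So the full Poisson bracket $F$ of two of them is a polynomial integral containing only odd weights. Suppose that $F\ne0$, and choose a generic level on which $F_0\ne0$. Let a bar denote the projection of polynomials onto $\ker Y$. By (\ref{chain}),
$$D\bar F_1=-B\{F_0,\bar V\},\qquad \bar V=-\frac1{4y^2}\sum_j\lambda_j(p_j^2-y^2q_j^2).$$
The equation $Dg=B$ has no solution in $\C(J)$. Indeed, the only pole of $g$ would be a simple pole along $\Theta$, and $\dim H^0(J,\Theta)=1$. Hence $\{F_0,\bar V\}=0$.

Expanding $F_0$ in monomials of the $p_j\pm yq_j$, we conclude that it is a polynomial in the $p_j^2-y^2q_j^2$. Changing the sign of all variables of odd weight preserves these functions and the level, but sends $F_0$ to $-F_0$. This contradiction shows that $F=0$.

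By continuity, the functions $\mathbf P(\lambda)$ with $\mu_j=0$ commute with one another for all $\lambda_j$, distinct or not. Take $2N$ sources, with each $\lambda_j$ occurring twice, and use polar coordinates in each pair. The radii obey the system with potential (\ref{ros}), where $\mu_j$ is the squared angular momentum. This gives involution for $\mu_j>0$. The brackets are polynomial in the $\mu_j$, so it holds for all $\mu_j$.

For a general potential (\ref{form}), use polar coordinates in each $\mathbb E_l$, with radius $\varrho_l$. Then
$$|\psi^{(l)}|^2+2W_l=\varrho_l'^2+C_l/\varrho_l^2,$$
where $C_l$ is twice the Hamiltonian of the motion on the sphere. Take the integrals just found for the radii, with $\mu_l$ replaced by $C_l$, and add the integrals of the motions on the spheres. They form a complete independent set in involution. This proves Theorem 1(ii).\qed

\begin{proof}[Proof of Corollary 1]
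Here $\partial_i\partial_jV=0$ for $i\ne j$. If the system is integrable, homogeneity shows that the same holds for $V_2$ and $W$ separately. So $V$ is (\ref{ros}) up to a constant. Conversely, (\ref{ros}) satisfies the hypothesis of Theorem 1(ii). If an eigenvalue has multiplicity $d$, the functions $C$ formed from the first $2,3,\dots,d$ of its coordinates are the required integrals on the sphere, as in \cite{BB}.
\end{proof}

We now turn to the deformed KdV hierarchy with self-consistent sources,
\begin{equation}\label{pde}
u_{t_n}=-2\,\partial\big(R_n-\kappa|\phi|^2\big),\qquad \phi_{xx}+u\phi+\nabla V(\phi)=0 .
\end{equation}
Its stationary reductions are the systems (\ref{flow}). In \cite{YZ} such an equation is regarded as integrable when it has a zero-curvature representation and an integrable stationary reduction. The second property turns out to imply the first.

\begin{corollary}
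Let $n\ge3$. If one stationary reduction of (\ref{pde}) is integrable, then $V$ has the form (\ref{form}). For every such $V$, (\ref{pde}) has the zero-curvature representation $U_{t_n}-N^{(n)}_x+[U,N^{(n)}]=0$, where
$$U=\begin{pmatrix}0&1\\-\lambda-u&0\end{pmatrix},\qquad
N^{(n)}=\begin{pmatrix}-\frac12\mathbf B_x&\mathbf B\\ -\frac12\mathbf B_{xx}-(\lambda+u)\mathbf B&\frac12\mathbf B_x\end{pmatrix},$$
and $\mathbf B=\hat B(\lambda)+\kappa\sum_l|\phi^{(l)}|^2/(\lambda-\lambda_l)$.
\end{corollary}

\begin{proof}
The first claim is Theorem 1(i). The zero-curvature equation reads $u_{t_n}=\frac12\mathcal D_\lambda\mathbf B$, and (\ref{DB}) applies to the radii $\varrho_l$.
\end{proof}

\section{The deformed mKdV hierarchy with self-consistent sources}

Let $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_N)$ with $\lambda_j>0$, and consider
\begin{subequations}\label{mk}
\begin{align}
&v_t=\partial\Big(\Phi_1\cdot\Phi_2-\frac1{2\kappa}(\partial+2v)R_n[v'-v^2]\Big),\label{mka}\\
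&\Phi_1'=-v\Phi_1+\Lambda\Phi_2,\qquad \Phi_2'=\Lambda\Phi_1+v\Phi_2-\nabla V(\Phi_1).
\end{align}
\end{subequations}
For $\kappa=(-1)^{n+1}$ and $V=\frac12\sum\lambda_j\mu_j/\Phi_{1j}^2$, this is the Rosochatius deformed mKdV equation with index $n+1$ in \cite{YZ}. Its constrained flow is obtained by setting the outer bracket in (\ref{mka}) equal to zero. Integrability is defined as before, with integrals polynomial in $\Phi_2$ and the jets of $v$, and analytic in $\Phi_1$.

\begin{corollary}
Let $n\ge3$. If the constrained flow of (\ref{mk}) is integrable, then
$$\tilde V(\phi)=V(\Lambda^{1/2}\phi)-\tfrac12|\Lambda\phi|^2$$
has the form (\ref{form}). If $V$ is a sum of functions of the separate $\Phi_{1j}$, the flow is integrable if and only if the $j$-th summand is a linear combination of $1$, $\Phi_{1j}^2$ and $\Phi_{1j}^{-2}$ for every $j$.
\end{corollary}

\begin{proof}
Put $\phi=\Lambda^{-1/2}\Phi_1$. The constrained flow has the Lagrangian
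$$\frac1{2\kappa}\mathcal H_n[v'-v^2]+\frac12|\phi'+v\phi|^2-\tilde V(\phi),$$
and the momentum of $\phi$ is $\Lambda^{1/2}\Phi_2$. Up to a total derivative, this is (\ref{lag}) with $c_0=0$, potential $\tilde V$ and $u=v'-v^2$. Impose the last relation with a multiplier $\frac12\phi_0^2$, and put $\psi_0=-v\phi_0$. Modulo a total derivative, the added term is
$$\tfrac12\phi_0^2(v'-v^2-u)\equiv\psi_0\phi_0'-\tfrac12\psi_0^2-\tfrac12u\phi_0^2 .$$
This is the first-order Lagrangian of one more source. Total derivatives and the elimination of multipliers do not change the symplectic form on the space of solutions. So, where $\phi_0\ne0$, the flow is locally canonically equivalent to (\ref{flow}) with $N+1$ sources and the potential $\tilde V(\phi)$.

Since $v=-\psi_0/\phi_0$ and $v'=u+v^2$, its integrals become integrals of the class used in Theorem 1. This gives the necessary conditions. For the converse, the integrals of Sec.~4 depend polynomially on the extra source through $\phi_0^2$, $\phi_0\psi_0$ and $\psi_0^2$. These are polynomials in the mKdV variables, because $\kappa\phi_0^2=R_n-\kappa|\phi|^2$.
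\end{proof}

\section{Conclusion}

For all orders $n\ge3$ and any number of sources, we have shown that an integrable potential deformation of the constrained KdV flow has the form (\ref{form}). When the sources are deformed separately, or the eigenvalues are distinct, the Rosochatius form is both necessary and sufficient. The result carries over to the KdV and mKdV hierarchies with self-consistent sources.

Three questions are not settled here. For an eigenvalue of multiplicity at least three, we have not decided which $W_l$ give integrable flows beyond those of Theorem 1(ii). The case $n=2$ has additional integrable potentials and needs its own classification. Finally, the AKNS hierarchy has a different leading system and is not treated.

\end{document}
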